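\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs,enumerate,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Ric{\operatorname{Ric}}
\newcommand\II{\operatorname{II}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\vd{\mathrm{d}}
\newcommand\e{\mathrm{e}}

\begin{document}

\title[Gradient estimates on manifolds with non-convex boundary]
{A short proof of the gradient estimate on manifolds with non-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gradient estimate of Cheng, Thalmaier and Thompson for Neumann semigroups on complete manifolds with non-convex boundary is derived from Bochner's formula and the maximum principle on a compact set, without coupling or a change of metric.
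\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, complete, connected Riemannian manifold of dimension $d$ with boundary. Neither $M$ nor $\partial M$ need be compact. We write $\rho$ for the distance, $N$ for the inward unit normal and $\II(X,Y)=-\langle\nabla_XN,Y\rangle$ for the second fundamental form. The failure of convexity is compensated by a weight from the class
$$\mathscr{D}:=\{\phi\in C_b^2(M)\colon \inf\phi=1,\ \II\geq-N\log\phi\}.$$

Put $L=\Delta+Z$ and $\Ric^Z=\Ric-\nabla Z$, where the vector field $Z$ is of class $C^1$. Denote by $X^x_t$ the diffusion with generator $L$, started at $x$ and reflected at $\partial M$ in the direction $N$. As in \cite{CTT}, its lifetime is taken to be infinite. The Neumann semigroup is then the Markov semigroup $P_tf(x)=\E[f(X_t^x)]$.

Hsu \cite{Hsu} represented $\nabla P_tf$ probabilistically when $M$ is compact. The non-compact version of his formula, due to F.-Y.~Wang \cite[Theorem 3.2.1]{Wbook}, requires one to know beforehand that $|\nabla P_sf|$ is bounded on $[0,t]\times M$. Wang gave a sufficient condition for this in \cite[Proposition 3.2.7]{Wbook}, by changing both the metric and the time scale. Cheng, Thalmaier and Thompson \cite[Theorem 2.2]{CTT} then showed that the condition
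\begin{equation}\label{curv}
\Ric^Z+L\log\phi-|\nabla\log\phi|^2\geq K,
\end{equation}
for some $\phi\in\mathscr D$ and some constant $K$, implies
\begin{equation}\label{goal}
|\nabla P_tf|\leq\|\phi\|_\infty\|\nabla f\|_\infty\,\e^{-Kt},\quad t>0,
\end{equation}
for every $f\in C^1(M)$ which is constant outside a compact set. Their proof is the only one we know in this generality. It makes the boundary convex by passing to $\phi^{-2}g$ and couples two reflecting diffusions by parallel displacement. It then relies on It\^o's formula for their distance, where the cut locus intervenes, on the index lemma, and on the transformation rule for the Ricci tensor.

Among later works, the analytic theory of Sturm \cite{Sturm} and of Erbar, Rigoni, Sturm and Tamanini \cite{ERST} covers singular spaces but concerns symmetric operators. Cheng and Lin \cite{CL} bound $|\nabla P_tf|$ in terms of $\|f\|_\infty$ under unbounded curvature, using Bismut formulas and the conformal change.

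Here we prove \eqref{goal} under the same hypotheses, in a slightly sharper form (see Theorem \ref{main}), by the maximum principle. For compact $M$ this is Bernstein's classical method, applied to $\phi|\nabla P_tf|$. The obstacle is at infinity. Multiplying by a cut-off function $\chi$ calls for control of $L\chi$ and $N\chi$, while exhausting $M$ by compact domains creates new boundary on which $\II$ is not controlled. We avoid both problems by taking the \emph{minimum} with $\chi$ after each of $n$ short time steps. For a Lipschitz bound, this requires only that $|\nabla\chi|$ be small. Each step then has to be estimated only on the compact support of $\chi$, where the maximum principle gives the right constant up to an error $O(n^{-2})$. The sum of the $n$ errors tends to zero.

The separate ingredients are not new. Weights that absorb the boundary term in a maximum principle appear in the work of R.~Chen \cite{Chen}, and curvature conditions of the type \eqref{curv} originate with Wang \cite{Wmod}. For Bernstein's method in unbounded non-convex Euclidean domains, under additional hypotheses, see \cite{BFL,AL}. Our iteration is the dynamic programming recursion for optimal stopping at Poisson times (see \cite{DW,LR}); without the minimum it is Hille's exponential formula. That a solution inherits gradient bounds from an obstacle is familiar from variational inequalities \cite{KS}. What we add is the use of this iteration to pass from a local gradient estimate to a global one.

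Section 2 contains the proof. The local elliptic regularity used there is classical and involves no curvature assumption; Section 3 explains how to read it off from \cite{GT}.

\section{Gradient estimates}

Fix $\phi\in\mathscr D$ and $K$ satisfying \eqref{curv}. For a locally Lipschitz function $v$ set
$$|\nabla v|(x):=\limsup_{y\to x}\frac{|v(y)-v(x)|}{\rho(x,y)},\qquad [v]:=\sup_M\phi|\nabla v|.$$
Where $v$ is differentiable, $|\nabla v|$ is the length of the gradient.

\subsection{Local estimate for the resolvent}

For $\lambda>0$ consider the Markov operator
$$G_\lambda v:=\int_0^\infty\lambda\e^{-\lambda s}P_sv\,\vd s.$$
We need two standard facts (see Section 3).

\begin{lemma}\label{reg}\
\begin{enumerate}[\rm(i)]
\item If $v$ is bounded and Lipschitz, then $u=G_\lambda v$ is $C^2$ up to the boundary, is of class $W^{3,2}_{\rm loc}$ in the interior, and satisfies $Lu=\lambda(u-v)$ and $Nu=0$.
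\item For each compact $D\subset M$ there is a constant $C_D$ such that
$$\sup_D|\nabla u|\leq C_D\big(\|u\|_\infty+\|Lu\|_\infty\big)$$
for all $u\in C^2(M)$ with $Nu=0$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{local}
For each compact $A\subset M$ there are constants $C$ and $\lambda_0$ such that, for all $\lambda\geq\lambda_0$ and all Lipschitz functions $v\colon M\to[0,1]$,
$$\phi|\nabla G_\lambda v|\leq\frac{\lambda}{\lambda+K}\,[v]+\frac{C}{\lambda^{2}}\quad\text{on }A.$$
\end{proposition}

\begin{proof}
Let $u=G_\lambda v$, $w=\phi|\nabla u|$ and $L_\phi=L-2\nabla\log\phi$. We first compute on the open set $\{w>0\}$, where $w$ is $C^1$ and, away from $\partial M$, of class $W^{2,2}_{\rm loc}$. Bochner's formula
$$\tfrac12L|\nabla u|^2=|\Hess u|^2+\Ric^Z(\nabla u,\nabla u)+\langle\nabla Lu,\nabla u\rangle$$
holds almost everywhere. Since $|\nabla|\nabla u||\leq|\Hess u|$ and $Lu=\lambda(u-v)$, condition \eqref{curv} gives
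$$L|\nabla u|\geq\big(\lambda+K-L\log\phi+|\nabla\log\phi|^2\big)|\nabla u|-\lambda|\nabla v|.$$
By the product rule, $\phi L(w/\phi)=L_\phi w+(-L\log\phi+|\nabla\log\phi|^2)w$. Hence
\begin{equation}\label{interior}
L_\phi w\geq(\lambda+K)w-\lambda[v]\quad\text{a.e. on }\{w>0\}.
\end{equation}
On $\partial M$ the vector $\nabla u$ is tangential. Differentiating $\langle N,\nabla u\rangle=0$ along it yields
$$|\nabla u|\,N|\nabla u|=\Hess u(N,\nabla u)=\II(\nabla u,\nabla u)\geq-(N\log\phi)|\nabla u|^2,$$
that is,
\begin{equation}\label{boundary}
Nw\geq0\quad\text{on }\partial M\cap\{w>0\}.
\end{equation}

Next, choose a smooth function $\eta$ such that
$$\eta\geq3\ \text{ on }A,\qquad D:=\{\eta\geq0\}\ \text{ is compact},\qquad N\eta>0\ \text{ on }\partial M.$$
One such function is $\eta_0+\sin(mb)$, where $\eta_0$ and $b$ are smooth, $\eta_0=4$ on $A$, $\eta_0=-2$ outside a compact set, $b=0$ and $Nb=1$ on $\partial M$, and $m>\sup|N\eta_0|$. As $D$ is compact and $(\log\lambda)^2=o(\lambda)$, there is $\lambda_0>\max\{1,-K\}$ such that, for $\lambda\geq\lambda_0$,
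\begin{equation}\label{barrier}
L_\phi\lambda^{-\eta}=\big((\log\lambda)^2|\nabla\eta|^2-(\log\lambda)L_\phi\eta\big)\lambda^{-\eta}\leq(\lambda+K)\lambda^{-\eta}\quad\text{on }D.
\end{equation}
We have $0\leq u\leq1$ and $|Lu|\leq\lambda$, so Lemma \ref{reg}\,(ii) gives $w\leq C\lambda$ on $D$, with $C>0$ independent of $v$ and $\lambda\geq\lambda_0$. Since $\eta\geq3$ on $A$, it suffices to show that
$$F:=w-\frac{\lambda}{\lambda+K}\,[v]-C\lambda^{1-\eta}\leq0\quad\text{on }D.$$

Suppose that $F|_D$ has a positive maximum at $x_0$. Then $w(x_0)>0$. Also $\eta(x_0)>0$, because $F\leq0$ on $\{\eta=0\}$, so $x_0$ is a local maximum of $F$ in $M$. It is not on $\partial M$, for there \eqref{boundary} and $N\eta>0$ would give $NF(x_0)>0$. Thus $\nabla F(x_0)=0$. By \eqref{interior} and \eqref{barrier} we have $L_\phi F\geq(\lambda+K)F$ a.e.\ near $x_0$. As $F$ is $C^1$ there, it follows that
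$$\Delta F\geq(\lambda+K)F-|Z-2\nabla\log\phi|\,|\nabla F|>0$$
a.e.\ in a neighbourhood of $x_0$. This is a contradiction, since a weakly subharmonic function is constant near an interior local maximum \cite[Theorem 8.19]{GT}.
\end{proof}

\subsection{Global estimate for the semigroup}

\begin{theorem}\label{main}
Let $\phi\in\mathscr D$ and $K\in\mathbb R$ satisfy \eqref{curv}. Then every bounded Lipschitz function $f$ satisfies
$$\phi|\nabla P_tf|\leq\e^{-Kt}\sup_M\phi|\nabla f|,\quad t>0.$$
In particular, \eqref{goal} holds for every $f\in C^1(M)$ which is constant outside a compact set.
\end{theorem}

\begin{proof}
Since $P_t1=1$, we may suppose that $0\leq f\leq1$. Fix $o\in M$ and $r>0$, and let
$$\chi:=\big(2-\rho(o,\cdot)/r\big)^+.$$
Then $\chi\geq1$ on the open ball $B=B(o,r)$ and $[\chi]\leq\|\phi\|_\infty/r$. By completeness, the support $A$ of $\chi$ is compact. For a large integer $n$ put $\lambda=n/t$ and $q=\lambda/(\lambda+K)$, and define Lipschitz functions with values in $[0,1]$ by
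\begin{equation}\label{scheme}
v_0=f,\qquad v_{k+1}=\min\{G_\lambda v_k,\chi\},\quad 0\leq k<n.
\end{equation}

We first bound $[v_n]$. The function $v_{k+1}$ vanishes on the open set $M\setminus A$, and on $A$ we have $|\nabla v_{k+1}|\leq\max\{|\nabla G_\lambda v_k|,|\nabla\chi|\}$. Proposition \ref{local} therefore gives the \emph{global} bound
$$[v_{k+1}]\leq\max\big\{q[v_k]+C\lambda^{-2},\,[\chi]\big\},$$
where $C$ depends on $r$ but not on $k$ or $n$. By induction,
$$[v_k]\leq q^k[f]+\max\{1,q\}^k\big(kC\lambda^{-2}+[\chi]\big).$$
As $n\to\infty$ we have $q^n\to\e^{-Kt}$ and $n\lambda^{-2}=t^2/n\to0$. Consequently
\begin{equation}\label{lip}
\limsup_{n\to\infty}\,[v_n]\leq\e^{-Kt}[f]+\e^{|K|t}\|\phi\|_\infty/r.
\end{equation}

We now compare $v_n$ with $P_tf$. Let $S_0=0$, and let $S_1<S_2<\cdots$ be the jump times of a Poisson process of rate $\lambda$ independent of $X^x$. Then $(X^x_{S_k})_{k\geq0}$ is a Markov chain with transition operator $G_\lambda$. We claim that
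$$0\leq G_\lambda^kf(x)-v_k(x)\leq p_k(x):=\Prob\big(X^x_{S_j}\notin B\text{ for some }0\leq j<k\big).$$
Both bounds follow by induction. The lower one comes from $v_{k+1}\leq G_\lambda v_k$. For the upper one, note that $v_{k+1}=G_\lambda v_k$ and $p_{k+1}=G_\lambda p_k$ on $B$, while $p_{k+1}=1$ off $B$.

The time $S_n$ has mean $t$ and variance $t^2/n$, so $S_n\to t$ in probability. By continuity of paths, $G_\lambda^nf(x)=\E[f(X^x_{S_n})]\to P_tf(x)$. Moreover $p_n(x)\leq\Prob(\tau_r^x\leq S_n)$, where $\tau_r^x$ is the first exit time of $X^x$ from $B$. Thus
\begin{equation}\label{approx}
\limsup_{n\to\infty}|v_n(x)-P_tf(x)|\leq\Prob(\tau_r^x\leq2t),
\end{equation}
and by non-explosion the right-hand side tends to $0$ as $r\to\infty$.

Finally, for any piecewise $C^1$ curve $\gamma$ from $x$ to $y$,
$$|v_n(x)-v_n(y)|\leq[v_n]\int_\gamma\phi^{-1}\,\vd s.$$
Letting first $n\to\infty$ and then $r\to\infty$, we obtain from \eqref{lip} and \eqref{approx} that
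$$|P_tf(x)-P_tf(y)|\leq\e^{-Kt}[f]\int_\gamma\phi^{-1}\,\vd s.$$
Take the infimum over $\gamma$, divide by $\rho(x,y)$ and let $y\to x$. This proves the first assertion, and the second follows because $1\leq\phi\leq\|\phi\|_\infty$.
\end{proof}

\begin{remark}\
\begin{enumerate}[(i)]
\item The constants in Proposition \ref{local} may grow arbitrarily fast with $r$, since $n\to\infty$ is taken first. This is why no uniformity of $\partial M$ and no growth condition on $Z$ is needed. Global bounds on the derivatives of $\phi$ are not used either.
\item Theorem \ref{main} can replace \cite[Theorem 2.2]{CTT} wherever that result is applied, for instance to verify the boundedness hypothesis in Wang's derivative formula. The Harnack and transportation-cost inequalities of \cite{CTT} are obtained there from the coupling itself and are not reproved here.
\end{enumerate}
\end{remark}

\section{Regularity of the resolvent}

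For completeness we indicate how Lemma \ref{reg} follows from the linear theory in \cite{GT}. Neither $\phi$ nor \eqref{curv} plays a role.

\begin{proof}[Proof of Lemma \ref{reg}]
(i) Take smooth compact domains $M_j\subset M$ such that each compact subset of $M$ lies in $M_j$ for all large $j$. Fix $\alpha\in(0,1)$. The Neumann problem for $(\lambda-L)u_j=\lambda v$ on $M_j$ has a $C^{2,\alpha}$ solution \cite[Section 6.7]{GT}, and $|u_j|\leq\|v\|_\infty$ by the maximum principle. The local Schauder estimates \cite[Theorem 6.2 and Lemma 6.29]{GT} bound $u_j$ in $C^{2,\alpha}$ on any given compact subset of $M$, uniformly for large $j$. So a subsequence converges in $C^2_{\rm loc}(M)$ to a bounded solution of $Lu=\lambda(u-v)$, $Nu=0$. By It\^o's formula and non-explosion,
$$\e^{-\lambda t}u(X^x_t)+\int_0^t\lambda\e^{-\lambda s}v(X^x_s)\,\vd s$$
is a bounded martingale, whence $u=G_\lambda v$. Since $\Delta u=\lambda(u-v)-Zu$ is locally Lipschitz, $u$ is of class $W^{3,2}_{\rm loc}$ in the interior \cite[Theorem 8.10]{GT}.

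(ii) For a uniformly elliptic operator with continuous leading coefficients and bounded lower-order coefficients, \cite[Theorem 9.11]{GT} bounds the $W^{2,p}$ norm of $u$ on a ball by the $L^p$ norms of $u$ and $Lu$ on a larger ball. With $p>d$, Sobolev's embedding gives the claim near an interior point. Near a boundary point use boundary normal coordinates $(x',x_d)$, in which $N=\partial_d$ and $L$ has no terms $\partial_i\partial_d$ with $i<d$. Since $Nu=0$, the even extension $u(x',|x_d|)$ is $C^2$. The reflected operator again has continuous leading coefficients and bounded lower-order coefficients, so the same estimate applies. Finitely many such neighbourhoods cover $D$.
\end{proof}

\end{document}
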